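\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{deff}{Definition}
\newtheorem{propos}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\head}[1]{\bigskip\begin{center}\large\bf #1\end{center}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\W}{{\cal W}}
\newcommand{\F}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\K}{{\cal K}}
\newcommand{\U}{{\cal U}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\im}{im}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

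\begin{center}
{\bf\large Hypertorsion Currents and Transgression\\ on Hypercomplex Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

A transgression formula acquires a residue where the object it describes degenerates. The basic example is the Poincar\'e--Lelong formula, in which the zeros of a holomorphic section appear next to the Chern form. In this paper we obtain a quaternionic formula of this kind for families of Dirac operators.

Gerasimov and Kotov \cite{GK} showed that in hyperk\"ahler geometry the role of $\partial\db$ is played by $\square=dd_Id_Jd_K$. Their main theorem concerns a family of hyperholomorphic bundles on a compact hyperk\"ahler manifold, over a hyperk\"ahler base. It writes the difference of the two sides of the local families index theorem as $\square$ of a hypertorsion form. The proof uses the convergence of the superconnection forms to the Chern form of the kernel bundle, so it requires the kernel to have constant dimension. This fails already for flat line bundles on a four-torus, and there the formula does not hold across the jump.

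Our main result, Theorem~\ref{main}, makes no assumption on the kernel and allows any hypercomplex base. The hypertorsion exists as a current on the whole base, and the transgression formula acquires a residue on the locus where the kernel jumps. We compute the leading term of the residue in every codimension. In degree four it is a cycle whose multiplicities are given by the jumps of the cohomology.

We also treat the local transgression problem for an arbitrary hyperholomorphic bundle. It was raised in \cite{GK} and solved in dimension four in \cite{GK2}, where an extension to higher dimensions was anticipated. We prove that on any hypercomplex manifold every closed invariant form of degree at least four is locally in the image of $\square$. The same twistor identity gives a fourth order transgression for fibrations which are not locally products.

Several ideas come from earlier work. Lemma~\ref{four} is due to \cite{GK}, and a related torsion for quaternionic K\"ahler manifolds was studied in \cite{KW}. For bundles of \emph{finite} rank, limits of superconnection forms as currents were obtained by Bismut \cite{B2} when the degeneration locus is smooth, and by Cibotaru, Grandjean and Lawson \cite{CGL} for general holomorphic complexes. Like the latter, we use Quillen's Cayley transform \cite{Q}. The use of finite volume of analytic graphs goes back to Harvey and Lawson \cite{HL}. Our linearization of the cohomology is modelled on \cite{GL,BW} and uses Verbitsky's Hodge theory \cite{V1}.

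Two things are not done here. We give no closed formula for the residue in degrees above the codimension of the jump locus. For fibrations which are not locally products we prove only the existence of a transgression, with locally free direct images, and give no spectral formula for it.

The first part of the paper contains the twistor identity and its consequences. The second part contains the main theorem and its proof. The volume estimates and the linearization are proved in two appendices.

\head{A local $dd_Id_Jd_K$-lemma for hypercomplex manifolds}

On a complex manifold a closed $(p,p)$-form with $p\ge1$ is locally $dd^c$-exact. We obtain the quaternionic statement by applying this idea along a whole twistor line.

Let $B$ be a hypercomplex manifold. The quaternionic units $e_1,e_2,e_3$ act on $T^*B$ by integrable complex structures $I,J,K$ with $IJ=K$, and $e_0=1$. Forms of type $(1,0)$ have eigenvalue $i$. The unit $e_j$ extends to a derivation $\ad_j$ of the algebra of forms, and these derivations generate an action of $Sp(1)$. The word \emph{invariant} refers to this action, and $\Av$ is the average over it. Invariant forms have even degree.

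Let $\nabla$ be the Obata connection, which is torsion-free and preserves $I,J,K$. For $x\in\HH$ put $d_x=\sum_a (x\,db^a)\wedge\nabla_a$, and write $d_\mu=d_{e_\mu}$. Then $d_0=d$ and
\begin{equation}\label{dx}
[\ad_j,d_x]=d_{e_jx},\qquad d_xd_y+d_yd_x=0 .
\end{equation}
The second relation follows from the first and $d^2=0$. Hence $\square=d_0d_1d_2d_3$ commutes with $Sp(1)$.

\begin{deff}
A hermitian bundle with a unitary connection is hyperholomorphic if its curvature is invariant.
\end{deff}

The twistor space is $p:Z=B\times S^2\to B$. Its complex structure \cite{S} is $\sum\sigma^je_j$ along $B$ at the point $\sigma\in S^2\subset\R^3$. On $T^*S^2$ it sends $d\sigma^k$ to $\nu^k=\epsilon_{ljk}\sigma^jd\sigma^l$, where repeated indices are summed. The operator $d^c=i(\partial-\db)$ is the commutator of the corresponding derivation with $d$. Therefore
\begin{equation}\label{dc}
d^c=\sigma^jd_j-d\sigma^j\wedge\ad_j+d^c_{S^2},\qquad d^c\sigma^k=\nu^k,\qquad d\nu^k=-2\sigma^k\vol ,
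\end{equation}
where $\vol$ is the area form and $d_j,\ad_j$ act along $B$. Put $\Theta_i=\frac12\epsilon_{ijk}d_jd_k$ and $\Theta=\sigma^i\Theta_i$. For a form $\alpha$ on $Z$ define
$$
{\cal P}\alpha=\frac1{4\pi}\Av\,p_*\Big(\vol\wedge\alpha-\frac12\Theta\alpha\Big),
$$
where $p_*$ is the integral over $S^2$ and $p_*\vol=4\pi$.

\begin{propos}\label{tw}
For every invariant form $\omega$ on $B$ and every form $T$ on $Z$,
$$
{\cal P}(p^*\omega)=\omega,\qquad {\cal P}(dd^cT)=-\frac1{8\pi}\,\square\Av\,p_*T .
$$
\end{propos}
\proof The first formula is clear. Let $\phi$ be an invariant form on $B$. By (\ref{dx}),
$$
d_l\Theta_i=\delta_{li}\,d_1d_2d_3,\qquad \ad_l\Theta_i\phi=-\epsilon_{ilk}(d_0d_k+\Theta_k)\phi .
$$
So (\ref{dc}) gives
$$
d^c\Theta\phi=d_1d_2d_3\phi-\nu^k\wedge(d_0d_k+\Theta_k)\phi+\nu^k\wedge\Theta_k\phi
=d_1d_2d_3\phi-\nu^k\wedge d_0d_k\phi .
$$
Apply $d$ and use $dd^c(\vol\wedge\phi)=\sigma^k\vol\wedge d_0d_k\phi$. We get
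\begin{equation}\label{key}
dd^c(\Theta\phi-2\vol\wedge\phi)=p^*\square\phi .
\end{equation}
The $d_\mu$ are anticommuting odd derivations which can be integrated by parts. Hence $\Theta$ and $\square$, like $dd^c$ and $\Av$, are symmetric for the pairing $\int\alpha\wedge\alpha'$. For invariant $\phi$ with compact support, (\ref{key}) gives
$$
\int_B\square\Av p_*T\wedge\phi=\int_Z dd^cT\wedge(\Theta\phi-2\vol\wedge\phi)=-8\pi\int_B{\cal P}(dd^cT)\wedge\phi .
$$
An invariant form is determined by its pairings with such $\phi$. \qed

\begin{theorem}\label{local}
An invariant form $\omega$ on $B$ is $\square$ of an invariant form if and only if $p^*\omega$ is $dd^c$-exact. If $\omega$ is closed and has degree $2m\ge4$, this holds in a neighbourhood of every point. In particular it holds locally for every component of degree at least four of the Chern character form of a hyperholomorphic bundle.
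\end{theorem}
\proof The first statement follows from (\ref{key}) and Proposition~\ref{tw}. For the second, let $U$ be a ball around $b$. Cover the line $p^{-1}(b)$ by two copies of $\C$. A Stein submanifold has a Stein neighbourhood \cite{Siu}, so they have Stein neighbourhoods $V_\pm\subset p^{-1}(U)$. The intersection $V_+\cap V_-$ is Stein too. By Mayer--Vietoris, the Dolbeault groups $H^{r,q}(V)$ of $V=V_+\cup V_-$ vanish for $q\ge2$.

The form $p^*\omega$ has type $(m,m)$ and equals $d\eta$ on $V$. Consider the component of $\eta$ of least holomorphic degree $r$. If $r<m$, it is $\db$-closed and has antiholomorphic degree at least $m\ge2$, so it is $\db$-exact. The conjugate statement also holds. Subtracting exact forms we reach
$$
\eta=\eta^{m-1,m}+\eta^{m,m-1}=\db u+\partial u' .
$$
Then $p^*\omega=\partial\db(u-u')$ on $V$, and $V$ contains $p^{-1}(U')$ for a smaller ball $U'$. \qed

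Now let $\pi:X\to B$ be any proper submersion of hypercomplex manifolds which commutes with $I,J,K$. It induces a holomorphic submersion $\hat\pi$ of twistor spaces. It need not be locally a product: an example is the family of tori $\HH/\sum{\mathbb Z}b_i$ over the space of real bases $(b_1,\dots,b_4)$ of $\HH$. A hyperholomorphic bundle lifts to a holomorphic bundle on the twistor space, and $\cal P$ recovers its Chern forms from those of the lift.

\begin{propos}\label{rr}
Let $\cal V$ be a holomorphic bundle on the twistor space of $X$ such that the sheaves $R^q\hat\pi_*{\cal V}$ are locally free. For any hermitian metrics there is an invariant form $\beta$ on $B$ with
$$
\sum_q(-1)^q\,{\cal P}\ch(R^q\hat\pi_*{\cal V})-\pi_*{\cal P}\big(\mathrm{Td}(T_{\hat\pi})\ch({\cal V})\big)=\square\beta .
$$
\end{propos}
\proof Bismut \cite{B3} proved that for any proper holomorphic submersion with locally free direct images, the form $\sum(-1)^q\ch(R^q\hat\pi_*{\cal V})-\hat\pi_*(\mathrm{Td}(T_{\hat\pi})\ch{\cal V})$ is $dd^c$-exact. The map $\pi_*$ is the transpose of $\pi^*$, so it commutes with $d$ and $\ad_j$, and hence with $\cal P$. Apply Proposition~\ref{tw}. \qed

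\head{Higher analytic hypertorsion currents}

Let $M$ be a compact hyperk\"ahler manifold of real dimension $4n$ and $B$ a connected hypercomplex manifold. Let $\W$ be a hyperholomorphic bundle on $M\times B$ with curvature $F$. Types and orientations refer to $I$.

The spinor bundle of $M$ is $\Lambda^{0,\bullet}$, and the Dirac operator twisted by $\W_b$ is $D_b=\sqrt2(\db+\db^*)$. Write $\Delta_q$ for $D_b^2$ on $(0,q)$-forms and put $h^q(b)=\dim H^q(M,\W_b)$. The $e_j$ lift to parallel even endomorphisms $\rho_j$ of the spinors, with $[\rho_j,c(\xi)]=c(e_j\xi)$ for the Clifford multiplication $c$. They generate an action of $Sp(1)$, and $\rho_1=-i(q-n)$ on $\Lambda^{0,q}$.

Let $\nabla^B$ be the connection of $\W$ along $B$. Put $\A=\nabla^B+\sqrt t\,D$ and $\F=\A^2$. For operator-valued forms $X,Y$ write
$$
\la X\ra=\Str(Xe^{-\F}),\qquad \la X,Y\ra=\int_0^1\Str(Xe^{-w\F}Ye^{-(1-w)\F})\,dw .
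$$
Let $\varphi$ multiply forms of degree $2k$ by $(2\pi i)^{-k}$, and define
$$
\ch_t=\varphi\la1\ra,\qquad \Phi_t=\frac13\,\varphi\sum_j\la\rho_j,\rho_j\ra .
$$
As $t\to0$ both forms have asymptotic expansions in integer powers of $t$, which can be differentiated. For $\Phi_t$ this follows by taking the second derivative in $z$ of the heat expansion of $\F|_{t=1}+z\rho_j$ and rescaling the forms. Bismut's local index theorem \cite{B1,BGV} says that
\begin{equation}\label{small}
\ch_t=\int_M\widehat A(TM)\ch(\W)+O(t).
\end{equation}

Let $B^0$ be the open set where $\dim\ker D_b$ is minimal, and let $\Sigma=B\setminus B^0$. Over $B^0$ the kernels form a graded bundle $\widetilde\W$, with the connection obtained by projection. The number $\dim\ker D_b$ is the total dimension of the cohomology of $\W_b$ for $J$ as well as for $I$. By Grauert's theorem $\Sigma$ is therefore analytic for both. On a dense subset it is smooth for both, so its components have real codimension divisible by four.

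Let $Y$ be an irreducible component of $\Sigma$. Write $h^q(Y)$ and $h^q(B)$ for the generic values of $h^q$. Let $Y^\circ$ be the set of points of $Y$ at which $\Sigma$ is smooth and $h^q=h^q(Y)$ for all $q$. It is connected, and its complement in $Y$ is a proper analytic subset.

For $b\in B$ let $P$ be the projector on $\cH=\ker D_b$. For $v\in T_bB$ consider the operator on $\cH$
$$
\dot D(v)=P[\nabla^B_v,D]P=P\,c(\iota_vF|_{TM})P=\sqrt2\,(\delta(v)+\delta(v)^*).
$$
Here $\delta(v)=P(\iota_vF)^{0,1}\wedge P$ has degree one and is complex linear in $v$. If $b\in Y^\circ$, then $\dot D(v)$ depends only on the class of $v$ in $N=T_bB/T_bY$. Proposition~\ref{lin} of Appendix B gives a curve tangent to $v$ which computes its kernel. When $v\ne0$ in $N$ this curve leaves $\Sigma$, so
\begin{equation}\label{rank}
\dim(\ker\dot D(v)\cap\cH^q)=h^q(B).
\end{equation}
These spaces form a bundle $\K^q$ over $\PP(N)$. Let $u$ be the hyperplane class of $\PP(N)$.

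\begin{theorem}\label{main}
{\rm(i)} As $t\to\infty$ the forms $\ch_t$ and $\Phi_t$ converge to currents $\ch_\infty$ and $\Phi_\infty$ of order zero. Locally on $B$ the error on a test form $\psi$ is at most $Ct^{-\epsilon}\|\psi\|_{C^1}$ for some $\epsilon>0$. Hence the invariant hypertorsion current
$$
\beta=\frac{d}{dz}\Big|_{z=0}\frac1{\Gamma(z)}\Big(\int_0^1+\int_1^\infty\Big)t^{z-1}(\Phi_t-\Phi_\infty)\,dt
$$
is defined on all of $B$, the first integral being continued from large $\mathrm{Re}\,z$.

{\rm(ii)} The form $\ch(\widetilde\W)$ is locally integrable on $B$. The current ${\cal R}=\ch_\infty-\ch(\widetilde\W)$ is supported on $\Sigma$, and
\begin{equation}\label{trans}
\ch(\widetilde\W)+{\cal R}-\int_M\widehat A(TM)\ch(\W)=-\frac1{32\pi^2}\,dd_Id_Jd_K\,\beta .
\end{equation}
The current $\beta$ is smooth on $B^0$. Its part of degree zero is the locally integrable function $\log T_h$, where $T_h=\prod_q(\det'\Delta_q)^{(-1)^qq^2}$.

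{\rm(iii)} Suppose that $\Sigma$ has real codimension at least $4k$. Then $\cal R$ vanishes in degrees below $4k$. In degree $4k$ it equals $\sum m_Y[Y]$, summed over the components of codimension $4k$, where
\begin{equation}\label{mult}
m_Y=\sum_q(-1)^q\Big(\frac{q^{2k}}{(2k)!}\,h^q(Y)-\int_{\PP(N)}\ch(\K^q)\,\frac{e^{qu}-1}{u}\Big).
\end{equation}
One can always take $k=1$, and then
\begin{equation}\label{mult1}
m_Y=\frac12\sum_q(-1)^qq^2\big(h^q(Y)-h^q(B)\big).
\end{equation}
\end{theorem}

When $\Sigma$ is empty and $B$ is hyperk\"ahler, this is the theorem of \cite{GK}, whose hypertorsion form is $3\varphi^{-1}\beta$.

The construction is local on $B$, so it applies to fibrations which are locally products. These include all proper submersions $X\to B$ commuting with $I,J,K$ for which $X$ is hyperk\"ahler (compare \cite{V3}). Indeed, the fibres are totally geodesic and their normal bundles are hyperholomorphic. The lifts of tangent vectors of $B$ are holomorphic sections of these bundles, hence parallel by Bochner's formula. It follows that the vertical distribution is parallel.

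\bigskip\centerline{\bf Proof of the theorem.}\bigskip

We start with the identity of \cite{GK}, checking that it needs no metric on $B$. Brackets are supercommutators and $\theta=t\partial_t$.

\begin{lemma}\label{four}
The forms $\ch_t$ and $\Phi_t$ are invariant, and
$$
\theta(\theta+1)\ch_t=-\frac1{32\pi^2}\,\square\Phi_t .
$$
\end{lemma}
\proof Let a covector $\xi$ act by $\sqrt t\,c(\xi)$ if it is along $M$, and by $\xi\wedge$ if it is along $B$. Replacing this action of $\xi$ by that of $x\xi$ turns $\sqrt t\,D$ into an operator $Q_x$ and $\A$ into an operator $\A_x$. We again abbreviate the index $e_\mu$ to $\mu$. With $a_j=\ad_j+\rho_j$ we have
$$
[a_j,\A_x]=\A_{e_jx},\qquad [\A_x,\rho_j]=[Q_x,\rho_j]=-Q_{e_jx}.
$$
By the Lichnerowicz formula, $\F$ is $t$ times the connection Laplacian along $M$ plus the action of the two-form $F$. Since $F$ is invariant, $[a_j,\F]=0$. This gives the invariance of $\ch_t$ and $\Phi_t$. Commuting $\A^2=\F$ once and twice with the $a_j$ gives
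\begin{equation}\label{alg}
[\A_\mu,\A_\nu]=2\delta_{\mu\nu}\F .
\end{equation}
In particular $\theta\F=\frac12[\A_\mu,Q_\mu]$ for each $\mu$.

We use four rules.
\begin{itemize}
\item The bracket $\la X,Y\ra$ is graded symmetric.
\item Since $d_\mu\Str(\cdot)=\Str[\A_\mu,\cdot\,]$, the operator $d_\mu$ acts on both kinds of brackets through $[\A_\mu,\cdot\,]$ by the Leibniz rule.
\item By Duhamel's formula, $\theta\la X\ra=-\la X,\theta\F\ra$ if $X$ does not depend on $t$.
\item Integration in $w$ gives $\la X,[\F,Y]\ra=\la[X,Y]\ra$.
\end{itemize}
First,
\begin{equation}\label{one}
\theta\la1\ra=-\tfrac12d_0\la Q_0\ra=-\tfrac12d_0d_1\la\rho_1\ra .
\end{equation}
Next, $[\A_2,\rho_1]=-Q_3$ and $[\A_3,\rho_1]=Q_2$, so
$$
\theta\la\rho_1\ra=-\tfrac12\la\rho_1,[\A_2,Q_2]\ra=-\tfrac14d_2d_3\la\rho_1,\rho_1\ra-\tfrac12\la Q_3,Q_2\ra .
$$
Finally $Q_3=[\A_1,\rho_2]$ and $Q_2=-[\A_1,\rho_3]$, so
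$$
d_1\la Q_3,Q_2\ra=\la Q_2,[\F,\rho_2]\ra+\la Q_3,[\F,\rho_3]\ra=2\la Q_0\ra .
$$
Applying $\theta$ to (\ref{one}) now gives $\theta^2\la1\ra=\frac18\square\la\rho_1,\rho_1\ra-\theta\la1\ra$. Average over the cyclic permutations of $1,2,3$ and apply $\varphi$. \qed

We turn to large $t$. Fix $b_0\in B$ and trivialize $\W$ over a small ball $U$ around $b_0$ by radial parallel transport. By Appendix B, $D_b-D_{b_0}$ is then a real analytic family of bounded operators on $L^2$. The connection form of $\nabla^B$, its curvature $F^B$, and $[\nabla^B,D]$ are bounded operators too.

Let $P(b)$ be the spectral projector of $D_b$ which continues the projector on $\cH=\ker D_{b_0}$. On a small enough $U$ it is analytic, and the rest of the spectrum stays away from zero. The operators
$$
E(b)=P(b)\big(P(b_0)P(b)|_{\cH}\big)^{-1/2}
$$
are isometries from $\cH$ onto $\im P(b)$ which commute with the $\rho_j$. The matrix $f=E^*DE$ is odd, hermitian and analytic. It satisfies $f(b_0)=0$ and $df_{b_0}(v)=\dot D(v)$. Put
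$$
s=t^{-1/2},\qquad g_s=(1+if/s)^{-1},\qquad \gamma_s(b)=(b,g_s(b)).
$$
The matrix $g_s$ lies in the compact manifold $\U=\{g:\ 2g-1\text{ is unitary}\}$.

\begin{lemma}\label{red}
Each of the forms $\ch_t$, $\Phi_t$ equals $\gamma_s^*\eta+O(s)$ in $L^1(U)$, where $\eta$ is a smooth form on $\overline U\times\U$ independent of $s$. For $\ch_t$, the restriction of $\eta$ to $\{b\}\times\U$ pulls back, under $f\mapsto(1+if)^{-1}$, to the form $\varphi\Str e^{-(d+f)^2}$ on the space of odd hermitian matrices.
\end{lemma}
\proof We have $\F=tD^2+\sqrt t\,[\nabla^B,D]+F^B$. By the Volterra expansion, both forms are finite linear combinations of integrals over the standard simplex
$$
\int\Str\big(X_0e^{-w_0tD^2}X_1e^{-w_1tD^2}\cdots X_le^{-w_ltD^2}\big)\,dw .
$$
Here $X_0$ is $1$ or $\rho_j$, and every other $X_i$ is $\rho_j$, $F^B$ or $\sqrt t\,[\nabla^B,D]$. Moving the differentials $db^a$ to the left produces a fixed sign in each term. After that we may treat them as commuting with all operators.

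Insert $1=P+(1-P)$ next to each exponential. The term containing only $1-P$ is exponentially small. Each other term equals
$$
\frac{(-1)^l}{2\pi i}\oint e^{-\lambda}\Str\big(X_0P_0(\lambda-tD^2)^{-1}X_1\cdots X_lP_l(\lambda-tD^2)^{-1}\big)\,d\lambda .
$$
The contour runs at distance one from $[0,\infty)$, each $P_i$ is $P$ or $1-P$, and at least one of them is $P$. The product thus has rank at most $\dim\cH$, so its trace is controlled by operator norms.

Let $G=(1+i\sqrt t\,D)^{-1}$ and $R_\lambda(z)=(\lambda z^2+(1-z)^2)^{-1}$. Then
$$
(\lambda-tD^2)^{-1}=G\,R_\lambda(G)\,G,\qquad G\,\sqrt t\,[\nabla^B,D]\,G=i[\nabla^B,G].
$$
The spectra of $G$ and of the elements of $\U$ lie on the circle $|2z-1|=1$, and there $|R_\lambda|\le2+|\lambda|$. Every $X_i$ with $i\ge1$ now stands between two factors $G$, so all explicit powers of $t$ disappear.

We have $G=Eg_sE^*+G^\perp$ with $G^\perp=s(s+iD)^{-1}(1-P)$. By the spectral gap, $G^\perp$ and $[\nabla^B,G^\perp]$ are $O(s)$. Also
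$$
R_\lambda(G)=ER_\lambda(g_s)E^*+(1-P)+O\big(s(1+|\lambda|)^2\big).
$$
If we drop all these errors, we obtain the pull-back of a smooth form $\eta$ on $\overline U\times\U$. The total error is $s$ times a polynomial, with uniformly bounded coefficients, in the $db^a$ and the entries of $dg_s$. By Lemma~\ref{volume}(a) of Appendix A it is $O(s)$ in $L^1$.

Now take $\ch_t$ and restrict $\eta$ to $\{b\}\times\U$. Then $F^B$ drops out and $[\nabla^B,G]$ becomes $E\,dg\,E^*$. Only the terms with all $P_i=P$ survive. They are the terms which the same computation gives for the superconnection $d+f$ on $\cH$. \qed

Part (i) follows from Lemmas~\ref{red} and~\ref{volume}.

\medskip
We prove (ii). Near a point of $B^0$ we have $f=0$ and $g_s=1$, and the estimates above can be differentiated in $b$. Hence $\beta$ is smooth on $B^0$. On this set $\ch_\infty=\ch(\widetilde\W)$ by the Berline--Vergne theorem \cite[Ch.~9]{BGV}. The coefficients of $\ch_\infty$ are measures on $B$. So $\ch(\widetilde\W)$ is locally integrable, and $\cal R$ is the part of $\ch_\infty$ carried by $\Sigma$.

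Pair Lemma~\ref{four} with a test form. Put
$$
C_t=(\theta+1)\ch_t=\partial_t(t\ch_t),\qquad L=-\frac1{32\pi^2}\square\Phi_\infty .
$$
Then $\theta C_t=L+O(t^{-\epsilon})$, so $C_t=L\log t+C_\infty+o(1)$ for some $C_\infty$. Integrating once more,
$$
\ch_t=L(\log t-1)+C_\infty+o(1).
$$
Since $\ch_t$ converges, $L=0$ and $C_\infty=\ch_\infty$. As $t\to0$, formula (\ref{small}) shows that $\square\Phi_t=O(t)$ and that $C_t$ tends to $\int_M\widehat A\ch(\W)$. Therefore $\square\beta$ needs no regularization, and
$$
-\frac1{32\pi^2}\square\beta=\int_0^\infty\theta C_t\,\frac{dt}t=\ch_\infty-\int_M\widehat A(TM)\ch(\W).
$$
This is (\ref{trans}).

In degree zero, $\Phi_t=-\sum(-1)^q(q-n)^2\,\mathrm{Tr}\,e^{-t\Delta_q}$, and $\Phi_\infty$ is the constant value of its limit on $B^0$. On $U\cap B^0$, the integral of $|\Phi_t-\Phi_\infty|\,dt/t$ over $[1,\infty)$ is at most $C(1+|\log\chi|)$, where $\chi$ is the product of the nonzero eigenvalues of $f^2$. Up to sign, $\chi$ is a coefficient of the characteristic polynomial of $f^2$. It is thus a nonzero analytic function, and $\log\chi$ is locally integrable. By Fubini's theorem the degree zero part of $\beta$ is the function $\sum(-1)^q(q-n)^2\log\det'\Delta_q$.

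We may replace $(q-n)^2$ by $q^2$. Indeed, the even and odd parts of each nonzero eigenspace of $D^2$ have the same dimension, and both are $Sp(1)$-modules, so $\rho_1$ is traceless on them. This proves (ii).

\medskip
We prove (iii). The current $\ch_\infty$ is closed and has order zero. Such a current of dimension $l$ has no mass on sets of $l$-dimensional Hausdorff measure zero \cite[4.1.20, 4.2.14]{F}. So $\cal R$ vanishes in degrees below $4k$. In degree $4k$ it is carried by the sets $Y^\circ$ of codimension $4k$, and it remains to compute it there.

\begin{lemma}\label{blow}
Near $Y^\circ$ the part of $\cal R$ of degree $4k$ is $m[Y]$, where
$$
m=\int_N\varphi\Str e^{-(d+\dot D(v))^2}.
$$
\end{lemma}
\proof Take $b_0\in Y^\circ$ and holomorphic coordinates $(x,y)$ with $\Sigma=\{y=0\}$. Then $f(x,0)=0$. Introduce polar coordinates $(y,s)=r(\hat y,\hat s)$, with $r\ge0$ and $(\hat y,\hat s)$ in the unit hemisphere $\hat s\ge0$. The matrix $\hat f=f(x,r\hat y)/r$ is smooth up to $r=0$, where it equals $\dot D(\hat y)$. By (\ref{rank}) its rank is constant on $\{\hat y\ne0\}$. Hence
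$$
g_s=\hat s\,(\hat s+i\hat f)^{-1}
$$
is smooth on the whole manifold with corners. For $\hat s=0$ it is the projector on $\ker\hat f$.

By Stokes' theorem, the limit of $\int\gamma_s^*\eta\wedge\psi$ is the sum of the integrals over the faces $\hat s=0$ and $r=0$. The first face gives $\int\ch(\widetilde\W)\wedge\psi$. The second is fibred over $Y$. Its fibre is the radial compactification of $N$, with coordinate $v=\hat y/\hat s$, and on it $g=(1+i\dot D(v))^{-1}$. If $\psi$ has degree $\dim_\R Y$, only the restriction of $\eta$ to the fibres contributes. This restriction is given by Lemma~\ref{red}. \qed

To evaluate $m$, let $\tau$ be the grading of $\cH=\cH^+\oplus\cH^-$. For odd hermitian $f$ and $g=(1+if)^{-1}$, the operator $(2g-1)\tau$ is the reflection in the graph $(1-if)\cH^+$. Quillen's theorem \cite{Q} says that $\varphi\Str e^{-(d+f)^2}$ extends from these graphs to a closed form on the Grassmannian. The extension represents $\ch({\cal T})-\dim\cH^-$, where $\cal T$ is the tautological bundle.

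As $v$ tends to infinity along a ray, the graph of $f=\dot D(v)$ tends to $\K^+\oplus(\cH^-\ominus\K^-)$. This space depends only on the complex line of $v$. After a radial reparametrization we therefore have a smooth map from $\PP(N\oplus\C)$ to the Grassmannian, and
$$
m=\int_{\PP(N\oplus\C)}\ch({\cal T}-\cH^-).
$$
Let $U(1)$ act with weight $q$ on $\cH^q$ and with weight one on $N$. Since $\delta(v)$ is complex linear and has degree one, the map is equivariant. The fixed loci are the origin and $\PP(N)$. If $\kappa$ is the equivariant parameter, their normal Euler classes are $\kappa^{2k}$ and $u-\kappa$. By the localization formula \cite{AB}, $m$ is the constant term in $\kappa$ of
$$
\sum_q(-1)^qe^{q\kappa}\Big(\frac{h^q(Y)}{\kappa^{2k}}-\sum_{j\ge0}\frac1{\kappa^{j+1}}\int_{\PP(N)}u^j\ch(\K^q)\Big).
$$
This constant term is (\ref{mult}). It does not depend on the point of the connected set $Y^\circ$.

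Finally let $k=1$. The operator $\dot D(v)^2$ commutes with $Sp(1)$, because $f^2$ does. The invariance of $F$ gives $a\dot D(v)a^{-1}=\dot D(av)$ for $a\in Sp(1)$. Hence $\dot D(av)^2=\dot D(v)^2$. Since $Sp(1)$ is transitive on the rays of $N\cong\HH$, the bundles $\K^q$ are trivial. Then (\ref{mult}) becomes (\ref{mult1}), and the theorem is proved. \qed

The case $\dim M=4$ is particularly simple. Here $T_h=(\det'\Delta_0)^2$ and $m_Y=h^0(Y)-h^0(B)$, so in degree four
$$
\ch_{[2]}(\widetilde\W)+\sum_Y m_Y[Y]-\Big(\int_M\widehat A(TM)\ch(\W)\Big)_{[2]}=-\frac1{16\pi^2}\,\square\log{\det}'\Delta_0 .
$$
Take for $\W$ the Poincar\'e bundle of a flat torus $M$, so that $B$ is the dual torus. Then $\widetilde\W=0$, $\Sigma=\{0\}$, $m=1$, and $\square=\vol_B\,\Delta_B^2$ on functions. The formula reads
$$
\frac1{16\pi^2}\,\Delta_B^2\log\det\Delta_0=\frac1{\mathrm{Vol}(B)}-\delta_0 ,
$$
which can be confirmed by Poisson summation. Integration over $B$ shows that the residue cannot be omitted.

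\head{Appendix A: Volumes of analytic graphs.}

We use the following properties of bounded subanalytic sets \cite{BM}.
\begin{itemize}
\item The number of connected components of the fibres of a linear projection is uniformly bounded.
\item The frontier $\overline\Gamma\setminus\Gamma$ has smaller dimension than $\Gamma$.
\item ({\L}ojasiewicz) On a compact set, a continuous subanalytic function is bounded below in absolute value by a constant times a power of the distance to its zero set.
\item A compact set of dimension at most $d$ is an analytic image of a compact manifold of dimension at most $d$. So it can be covered by $O(r^{-d})$ balls of radius $r$.
\end{itemize}

\begin{lemma}\label{volume}
Let $f$ be a hermitian matrix depending analytically on a point of a neighbourhood of a closed ball $\overline U\subset\R^d$. Define $g_s$ and $\gamma_s$ as above, for $0<s\le1$.

{\rm(a)} Every exterior product of the $db^a$ and the entries of $dg_s$ is bounded in $L^1(U)$, uniformly in $s$.

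{\rm(b)} For a smooth form $\eta$ on $\overline U\times\U$, the forms $\gamma_s^*\eta$ converge as $s\to0$ to a current of order zero. The error on a test form $\psi$ is at most $Cs^\epsilon\|\psi\|_{C^1}$ for some $\epsilon>0$.
\end{lemma}
\proof The graph
$$
\Gamma=\{(s,b,g):\ 0<s\le1,\ b\in\overline U,\ (s+if(b))g=s\}
$$
is a bounded semianalytic set of dimension $d+1$. Let $y_i$ be the real coordinates of $(b,g)$.

(a) After multiplying by some of the $db^a$, it suffices to bound the integral of $|dy_{i_1}\wedge\dots\wedge dy_{i_d}|$ over a slice $s=\mathrm{const}$. By the area formula this is the integral, over a fixed bounded subset of $\R^d$, of the number of preimages. Almost all fibres are discrete, so this number is uniformly bounded almost everywhere.

(b) The set $\Gamma_0=\overline\Gamma\cap\{s=0\}$ has dimension at most $d$. By the {\L}ojasiewicz inequality, the part $\Gamma_{\le s}$ of $\Gamma$ over $(0,s]$ lies within distance $Cs^\epsilon$ of $\Gamma_0$. Its projection to any $d+1$ of the coordinates $y_i$ therefore has measure $O(s^\epsilon)$. The area formula gives
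$$
\int_{\Gamma_{\le s}}|dy_{i_0}\wedge\dots\wedge dy_{i_d}|\le Cs^\epsilon .
$$
By Stokes' theorem, for $s'<s$,
$$
\Big|\int_U(\gamma_s^*\eta-\gamma_{s'}^*\eta)\wedge\psi\Big|\le\int_{\Gamma_{\le s}}|d(\eta\wedge\psi)|\le Cs^\epsilon\|\psi\|_{C^1}.
$$
So the limit exists. It has order zero by (a). \qed

\head{Appendix B: Variation of the Dirac operator.}

We first recall why the data are real analytic. A hypercomplex manifold has a real analytic structure for which $I,J,K$, and hence the Obata connection, are analytic \cite{V2}. The metric of $M$ is analytic because its holomorphic symplectic form is.

In a local Coulomb gauge, the connection form $A$ of $\W$ satisfies $d^*A=0$, and the non-invariant part of $dA+A\wedge A$ vanishes. This semilinear analytic system has injective symbol, since no nonzero real two-form $\xi\wedge a$ is invariant. By analytic elliptic regularity $A$ is analytic. So are the transition functions between such gauges and the parallel transport along the rays of an analytic chart.

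Let $\db_J=\sum_\mu(Je^\mu)^{0,1}\wedge\nabla_\mu$ act on $\Omega=\Omega^{0,\bullet}(M,\W_b)$, where $e^\mu$ is a coframe of $M$. It involves only derivatives in directions of type $(1,0)$. At $t=1$ the operators $Q_0,\dots,Q_3$ are $\sqrt2$ times
$$
\db+\db^*,\qquad -i(\db-\db^*),\qquad \db_J+\db_J^*,\qquad -i(\db_J-\db_J^*).
$$
The part of degree zero of (\ref{alg}) gives Verbitsky's identities \cite{V1}: all supercommutators of $\db,\db^*,\db_J,\db_J^*$ vanish except $[\db,\db^*]=[\db_J,\db_J^*]=\frac12D^2$. In particular the cohomology of $\db_J$ is $\cH=\ker D_b$.

\begin{propos}\label{lin}
Let $b\in B$ and $v\in T_bB$. Then $\delta(v)^2=0$. There is a holomorphic curve $z(\zeta)$ with $z(0)=b$ and velocity $v$ such that, for all $q$ and all small $\zeta\ne0$,
$$
h^q(z(\zeta))=\dim H^q(\cH,\delta(v))=\dim(\ker\dot D(v)\cap\cH^q).
$$
\end{propos}
\proof Take holomorphic coordinates $z$ centred at $b$ and regard $z,\bar z$ as independent variables. The Obata connection, $J$ and the connection of $\W$ extend holomorphically, and all identities between them persist. The subbundle $T^{1,0}$ is parallel. Hence the complex geodesic with initial velocity $v^{1,0}$ has the form $(z(\zeta),0)$. Since $F^{0,2}=0$, parallel transport in the variable $\bar z$ intertwines the operators $\db$ along $M$. So the Dolbeault complex at $(z(\zeta),0)$ computes $h^q(z(\zeta))$.

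Trivialize $\W$ by parallel transport along the geodesic. The connection along $M$ then changes by a one-form $\alpha(\zeta)$ with $\alpha'=\iota_{\dot z}F$. This form has type $(0,1)$ because $F^{2,0}=0$. Thus $\db_J$ does not depend on $\zeta$, while $\db_\zeta=\db+\alpha(\zeta)\wedge$ satisfies
$$
\db_\zeta^2=[\db_\zeta,\db_J]=0 .
$$
For $\xi\in T^{0,1}M$, the invariance of $F$ and the Bianchi identity give
$$
\alpha''(\xi)=(\nabla_{\dot z}F)(\dot z,\xi)=(\nabla_{\dot z}F)(J\dot z,J\xi)=-\nabla_{J\xi}\big(F(\dot z,J\dot z)\big).
$$
The remaining term $(\nabla_{J\dot z}F)(J\xi,\dot z)$ of the Bianchi identity vanishes, since both arguments have type $(1,0)$. So $\alpha''\wedge$ is the commutator of $\db_J$ with the endomorphism $\pm F(\dot z,J\dot z)$. It therefore acts by zero on the cohomology of $\db_J$. It follows that $\db_\zeta$ induces on $\cH$ exactly the differential $\zeta\delta(v)$.

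Let $H=2\db^*D^{-2}$, extended by zero on $\cH$. It anticommutes with $\db_J$, and on $\im\db_J$ we have $[\db_\zeta,H]=1+[\alpha(\zeta)\wedge,H]$. The last term has order $-1$ and small $L^2$ norm for small $\zeta$. By the Neumann series and elliptic regularity, $[\db_\zeta,H]$ is invertible on $\im\db_J$. Hence $(\im\db_J,\db_\zeta)$ is acyclic.

The filtration $\im\db_J\subset\ker\db_J\subset\Omega$ has successive quotients $\im\db_J$, $\cH$ and again $\im\db_J$. Thus $(\Omega,\db_\zeta)$ and $(\cH,\zeta\delta(v))$ have the same cohomology. The last equality of the proposition is Hodge theory in finite dimension. \qed

\end{document}
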